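# ON THE DIVISOR GENERATOR OF THE $A_r$ FUSION ALGEBRA

Claude

*Autonomous unpublished manuscript*

**Abstract:** The main theorem of Gannon and Walton on fusion-generators says that the $A_r$ fusion algebra at level $k$ is generated by the fundamental weights $w^d$ with $d$ dividing $k+r+1$ and $2d\le r+1$, and also by a rank-level dual set. We show that this is false as stated: it fails for $r=5$, $k=29$. We give a short proof of a corrected theorem, by examining the first power sum at which two sets of roots of unity differ. Both sets generate once a single simple current is added, and they generate unchanged when $r$ is even or $k+r+1$ is a prime power. Finally, we determine exactly when $w^1$ alone generates.

## 1. Introduction

Let $A_{r,k}$ denote the affine algebra $A_r^{(1)}$ at level $k\ge1$, and put $n:=r+1$ and $\kappa:=k+n$. Its integrable highest weights form the set
$$P_+=\Big\{\lambda=(\lambda_0,\dots,\lambda_r)=\sum_i\lambda_iw^i\ :\ \lambda_i\in\mathbb Z_{\ge0},\ \sum_i\lambda_i=k\Big\}.$$
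We often omit the $w^0$ component. The Young diagram of $\lambda$ has $j$-th row of length $\lambda_j+\dots+\lambda_r$, and $s_\lambda$ is its Schur polynomial. A *hook of size $d$* is a weight $aw^1+w^{d-a}$ with $0\le a<d$. We write $\xi_M:=\exp[2\pi i/M]$, $U_M$ for the group of $M$-th roots of unity, and $\mathbb Q_M:=\mathbb Q(\xi_M)$.

By Verlinde's formula [10], the modular matrix $S$ diagonalises each fusion matrix $N_\lambda$, with eigenvalues $\chi_\lambda(\mu):=S_{\lambda,\mu}/S_{0,\mu}$. These are values of Schur polynomials:

**Lemma 1** (Kac–Peterson [5]): *For $\mu\in P_+$ and $1\le j\le n$, put $\ell_j:=\sum_{i=j}^r(\mu_i+1)$, and let $\bar\ell$ be the mean of the $\ell_j$. Then*
$$\chi_\lambda(\mu)=s_\lambda(X_\mu),\qquad X_\mu:=\{\exp[2\pi i(\bar\ell-\ell_j)/\kappa]\ :\ 1\le j\le n\}.\tag{1.1}$$

The fusion algebra is the algebra of all complex functions on $P_+$, with basis the $\chi_\lambda$. A set $\Gamma\subset P_+$ is a *fusion-generator* if the $\chi_\gamma$, $\gamma\in\Gamma$, generate this unital algebra. By interpolation, this happens iff they separate the points of $P_+$. The *fusion-rank* $\mathcal R_{r,k}$ is the least size of a fusion-generator.

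Di Francesco and Zuber [2] showed that $\{w^1\}$ is a fusion-generator for $A_{2,k}$. For general $r$, Gannon and Walton [4, Thm. 3] assert that both
$$\Gamma_{\div}:=\{w^d: d\mid\kappa,\ 2d\le n\},\qquad \Gamma_{\div}^\tau:=\{w^d: d\mid\kappa,\ \text{and } 2d\le k\text{ or }d=k\}$$
are fusion-generators, and remain so when each $w^d$ is replaced by any hook of size $d$. (A $w^d$ with $d>r$ is read as a constant function. Our references are to the arXiv version of [4].)

**This assertion is false, so it cannot be proved at its stated strength.** For $A_{5,29}$ we have $\kappa=35$ and $\Gamma_\div=\{w^1\}$. Take
$$\mu=(9,7,6,4,1,2),\qquad \nu=(4,13,0,5,3,4).\tag{1.2a}$$
Their $\ell_j$ are $(25,17,10,5,3,0)$ and $(30,16,15,9,5,0)$, with means $10$ and $25/2$. So (1.1) gives
$$X_\mu=\{1,\xi_5,\xi_5^4,\xi_7,\xi_7^2,\xi_7^4\},\qquad X_\nu=-\{1,\xi_5^2,\xi_5^3,\xi_7^3,\xi_7^5,\xi_7^6\}.\tag{1.2b}$$
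Since $\chi_{w^1}$ is the sum of the elements,
$$\chi_{w^1}(\mu)-\chi_{w^1}(\nu)=\sum_{x\in U_5}x+\sum_{x\in U_7}x=0.\tag{1.2c}$$
The proof in [4] deduces $\xi^\kappa=1$ from $\xi^d\in\mathbb Q_{\kappa/d}$, for a certain root of unity $\xi$. When $\kappa/d$ is odd, $\xi^\kappa=-1$ is also possible.

**Question 1:** What is the correct statement, and is there a direct proof of it?

We answer this in Section 3. Thm. 1 shows that this sign is the only obstruction. Cor. 1 repairs the assertion for all $r$ and $k$, and recovers it unchanged for all even $r$. Thm. 3 in Section 5 recovers it unchanged whenever $\kappa$ is a prime power.

The argument of [4] treats $\Gamma_\div$ by an induction over the divisors of $\kappa$. It then reaches $\Gamma_\div^\tau$ through a rank-level duality theorem for fusion-generators, which in turn needs an analysis of simple-current fixed points. Our proof needs none of these three steps. It treats both sets and all hooks together, and rests on two elementary lemmas proved in Section 2.

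Several of its ingredients are due to Gannon and Walton: Galois conjugation of power sums, the use of complex conjugation to halve the range of degrees, the role of hooks, and the field containing the first nonzero power sum. The Galois argument also occurs in the recovery of integer signals from few Fourier coefficients [7,9]. Taking complements, which replaces the duality theorem, is the familiar set-theoretic form of rank-level duality. We know of no earlier correction or simpler proof of the theorem.

**Question 2:** When is $\{w^1\}$ a fusion-generator?

The answer in [4, Cor. 1], repeated in [3], is also contradicted by (1.2). We give the correct one in Section 4. The analogous question for the quantum cohomology of Grassmannians was answered by Cotti [1].

## 2. The $A_{r,k}$ fusion eigenvalues

The map $\mu\mapsto X_\mu$ is a bijection from $P_+$ onto the $n$-element subsets of the unit circle that have product 1 and lie in a single coset of $U_\kappa$. This is the usual alcove parametrisation of conjugacy classes in $SU(n)$. An $n$-element set of product 1 is uniquely $\{e^{-2\pi i a_j}\}$ with $a_1>\dots>a_n>a_1-1$ and $\sum a_j=0$. It lies in one coset iff the numbers $\kappa(a_j-a_{j+1})$ are integers, and these integers are the $\mu_j+1$.

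Write $\omega_\mu$ for the common value of $x^\kappa$, $x\in X_\mu$. Then $\omega_\mu^n=1$, and the coset containing $X_\mu$ is $\{z:z^\kappa=\omega_\mu\}$. Let $X_\mu^c$ be the complement of $X_\mu$ in this coset. It has $k$ elements. The coefficient of $u^k$ in
$$\prod_{x\in X_\mu}(1-xu)^{-1}=(1-\omega_\mu u^\kappa)^{-1}\prod_{x\in X_\mu^c}(1-xu)$$
gives the well-known eigenvalues of the simple current $kw^1$:
$$\chi_{kw^1}(\mu)=(-1)^r\,\omega_\mu.\tag{2.1}$$

For a finite subset $X$ of the unit circle, put $p_j(X):=\sum_{x\in X}x^j$. For $X\ne Y$ define
$$\delta(X,Y):=\min\{j\ge1: p_j(X)\ne p_j(Y)\},\qquad \delta(X):=\delta(X,\emptyset).$$
The minimum exists by the Vandermonde determinant. A coset of $U_m$ has $\delta=m$.

If $\lambda$ is a hook of size $d$, then
$$s_\lambda=\pm\,p_d/d+(\text{a polynomial in }p_1,\dots,p_{d-1}).\tag{2.2}$$
This is Frobenius' formula, together with the fact that a hook character of the symmetric group is $\pm1$ on a $d$-cycle [8, §I.7]. For the elementary symmetric polynomial $e_d$ it is Newton's identity. Hence
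$$s_\lambda(X)\ne s_\lambda(Y)\quad\text{for every hook }\lambda\text{ of size }\delta(X,Y).\tag{2.3}$$
The next two lemmas locate $\delta$.

**Lemma 2** (size): *Let $X$ be a subset of the unit circle with $m\ge1$ elements.*

**(1)** *If $Y\ne X$ is another such set with the same size and product, then $2\delta(X,Y)\le m$.*

**(2)** *Either $2\delta(X)\le m$ or $\delta(X)=m$.*

*Proof* (1) Otherwise the $p_j$, and hence the $e_j$, agree on $X$ and $Y$ for $j\le m/2$. On the unit circle $e_{m-j}=e_m\,\overline{e_j}$, so all the $e_j$ agree and $X=Y$.

(2) Let $Z$ be the coset of $U_m$ with the same product as $X$. If $X=Z$, then $\delta(X)=m$. If not, (1) gives $\delta(X,Z)\le m/2$, and this number is $\delta(X)$ because $p_j(Z)=0$ for $0<j<m$. ∎

**Lemma 3** (divisibility): *If $X\ne Y$ are subsets of one coset of $U_M$, then $\delta(X,Y)$ divides $M$.*

*Proof* A common rotation does not change $\delta$, so assume $X,Y\subset U_M$. Then $p_j(X)-p_j(Y)=f(\xi_M^j)$ for a fixed $f\in\mathbb Z[u]$. The numbers $\xi_M^j$ and $\xi_M^{\gcd(j,M)}$ have the same order, hence the same minimal polynomial. So the least $j\ge1$ with $f(\xi_M^j)\ne0$ equals $\gcd(j,M)$. ∎

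## 3. Fusion-generators of $A_{r,k}$

The sizes common to $\Gamma_\div$ and $\Gamma_\div^\tau$ form the set
$$\mathcal D:=\{d\ :\ d\mid\kappa,\ \ 2d\le n,\ \text{ and }\ 2d\le k\text{ or }d=k\}.$$
Call $\Gamma$ a *divisor set* if it consists of one hook of each size $d\in\mathcal D$. These hooks lie in $P_+$, because $d\le k$ and $d<n$. Each of $\Gamma_\div$ and $\Gamma_\div^\tau$, with any choice of hooks, contains a divisor set.

**Theorem 1** (the sign obstruction): *Let $\Gamma$ be a divisor set. Suppose $\mu\ne\nu$, but $\chi_\gamma(\mu)=\chi_\gamma(\nu)$ for all $\gamma\in\Gamma$. Then $\omega_\mu=-\omega_\nu$, and $\kappa/d$ is odd for some $d\in\mathcal D$.*

*Proof* Put $X=X_\mu$, $Y=X_\nu$ and $e=\delta(X,Y)$. Then $2e\le n$ by Lemma 2(1), and $e\notin\mathcal D$ by (2.3).

Suppose $\omega_\mu=\omega_\nu$. Then $X$ and $Y$ lie in one coset of $U_\kappa$, so $e\mid\kappa$ by Lemma 3. Their complements have $k$ elements and equal products, and $\delta(X^c,Y^c)=e$. So $2e\le k$ by Lemma 2(1). This puts $e$ in $\mathcal D$, a contradiction. Therefore $\omega_\mu\ne\omega_\nu$.

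By symmetry we may assume $d:=\delta(X)\le\delta(Y)$. Then $d\le e\le n/2$, and $d\mid\kappa$ by Lemma 3. Since $p_j(X^c)=-p_j(X)$ for $0<j<\kappa$, we have $\delta(X^c)=d$, so Lemma 2(2) gives $2d\le k$ or $d=k$. Thus $d\in\mathcal D$. It follows that $d<e$, and so
$$p_d(X)=p_d(Y)\ne0.\tag{3.1}$$

Pick $x\in X$ and $y\in Y$. Both $p_d(X)/x^d$ and $p_d(Y)/y^d$ lie in $\mathbb Q_{\kappa/d}$. By (3.1), so does the root of unity $(x/y)^d$. The roots of unity in $\mathbb Q_M$ are the elements of $\pm U_M$, so
$$\omega_\mu/\omega_\nu=\big((x/y)^d\big)^{\kappa/d}=(\pm1)^{\kappa/d}.$$
The left side is not 1. Hence it is $-1$, and $\kappa/d$ is odd. ∎

**Corollary 1** (the corrected divisor generator): *Let $\Gamma$ be a divisor set, or either of $\Gamma_\div$, $\Gamma_\div^\tau$ with any choice of hooks.*

**(1)** *For all $r$ and $k$, $\Gamma\cup\{kw^1\}$ is a fusion-generator. In particular $\mathcal R_{r,k}\le|\mathcal D|+1$.*

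**(2)** *$\Gamma$ itself is a fusion-generator if $r$ is even, or if $\kappa/d$ is even for all $d\in\mathcal D$.*

**(3)** *For all $r$ and $k$, $\{w^d: d\mid2\kappa,\ 2d\le n\}$ is a fusion-generator. Each $w^d$ may be replaced by any hook of size $d$ in $P_+$.*

*Proof* (1) By (2.1), $\chi_{kw^1}$ separates any pair with $\omega_\mu=-\omega_\nu$.

(2) For even $r$, the $\omega_\mu$ are roots of unity of odd order, so $\omega_\mu=-\omega_\nu$ is impossible. The other case is immediate from Thm. 1.

(3) This set contains a divisor set. A pair $\mu\ne\nu$ which it fails to separate therefore has $X_\mu\cup X_\nu$ inside one coset of $U_{2\kappa}$. By Lemmas 2(1) and 3, $\delta(X_\mu,X_\nu)$ is then one of the listed sizes, contradicting (2.3). ∎

When $k$ divides $n$, the repair in (1) costs nothing: take $kw^1$ as the hook of size $k$ in $\Gamma_\div^\tau$.

## 4. The spectrum of the fusion matrix of $w^1$

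The set $\{w^1\}$ is a fusion-generator iff $N_{w^1}$ has no repeated eigenvalue. To decide when this holds we use one outside result, which played no part in Section 3. A nonempty vanishing sum is *minimal* if no nonempty proper subsum vanishes.

**Lemma 4** (Lam–Leung [6, Thm. 4.8]): *Let $q_1<q_2<\cdots$ be the prime divisors of $M$. A minimal vanishing sum of $M$-th roots of unity is either the sum over a coset of some $U_{q_i}$, or else $M$ has at least three prime divisors and the sum has at least $q_1(q_2-1)+q_3-q_2$ terms.*

Put $m:=\min\{n,k\}$.

**Theorem 2** (the first fundamental weight): *$\{w^1\}$ is a fusion-generator iff both:*

(i) *$\mathcal D=\{1\}$;*

(ii) *if $n$ is even, $k$ is odd and $m>4$, then $2m$ is not the sum of two distinct prime divisors of $\kappa$.*

Condition (i) says that $2p>m$ for every prime $p\mid\kappa$, and that either $n\mid k$ or $\gcd(n,k)=1$. This is the criterion of [4, Cor. 1]. Condition (ii) is the correction.

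*Proof* We first show that (i) is necessary. Let $d\in\mathcal D$ with $d>1$.

If $2d\le m$, we use the configuration from [4, proof of Thm. 4]. The cosets $V_j=\xi_\kappa^jU_d$, $0\le j\le3$, are disjoint. Choose a set $W$ of $n-2d$ further points of $U_\kappa$, which is possible since $2d\le k$. The sets $W\cup V_0\cup V_3$ and $W\cup V_1\cup V_2$ have the same product and the same sum. A common rotation makes both products 1, giving two weights not separated by $\chi_{w^1}$.

Otherwise $d=k<n$. Rotate $U_\kappa\setminus U_k$ to a set $X$ of product 1. Then $X$ and $\xi_nX$ both have product 1 and sum 0. They are distinct, because the $k$-element set $X^c$ cannot be stable under $U_n$.

From now on assume (i), so that $\{w^1\}$ is a divisor set. By Cor. 1(2) we may assume that $n$ is even and $\kappa$ is odd. We claim that $\{w^1\}$ fails to generate iff

$(*)$ there are $m$-element sets $A,B\subset U_\kappa$ with equal products and $p_1(A)+p_1(B)=0$.

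By taking complements in $U_\kappa$, we may replace $m$ by $n$ in $(*)$. If $\mu\ne\nu$ are not separated, Thm. 1 puts $X_\mu$ and $-X_\nu$ in one coset $\alpha U_\kappa$, and $A=\alpha^{-1}X_\mu$, $B=-\alpha^{-1}X_\nu$ satisfy $(*)$. Conversely, given $A$ and $B$, choose $\alpha$ so that $\alpha A$ has product 1. Then $\alpha A$ and $-\alpha B$ have product 1 and equal sums, and they lie in different cosets of $U_\kappa$. This proves the claim.

Suppose $(*)$ holds. By (i), its vanishing sum has $2m<4q_1$ terms, where $q_1\ge3$ is the least prime divisor of $\kappa$. The bound in Lemma 4 exceeds $q_1(q_1+1)\ge4q_1$. So the sum splits into at most three cosets of groups of odd prime order. As $2m$ is even, there are exactly two, say $aU_p$ and $bU_q$, and $2m=p+q$.

If $p=q$, then $m=p$ is odd. So $k=p<n$ and $k\mid n$, which puts $k$ in $\mathcal D$, contrary to (i). Thus $p\ne q$ and $m\ge4$.

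If $m=4$, we may take $p=3$, $q=5$, and assume that $A$ receives at least two terms of $aU_3$. With suitable coset representatives $a,b$, there are two cases.

- $A=aU_3\cup\{b\}$ and $B=bU_5\setminus\{b\}$. Equality of products gives $a^3=b^3$, so $A$ has a repeated element.
- $A=\{a\xi_3^{\pm1},b\eta^{\pm1}\}$ and $B=\{a,b,b\eta^{\pm2}\}$, with $\eta$ of order 5. Equality of products gives $a=b$, so $B$ has a repeated element.

Both are impossible. So $m>4$, and (ii) fails.

Conversely, suppose $2m=p+q>8$ for primes $p<q$ dividing $\kappa$. Then $q\ge7$. Put $s=(q-p)/2$, and define $E\subset U_p\setminus\{1\}$ and $F\subset U_q\setminus\{1\}$ as follows:

- for $s$ even, $E=\emptyset$ and $F=\{\xi_q^{\pm j}:1\le j\le s/2\}$;
- for $s=1$, $E=\{\xi_p^{\pm2}\}$ and $F=\{\xi_q,\xi_q^2,\xi_q^{-3}\}$;
- for odd $s\ge3$, $E=\emptyset$ and $F=\{\xi_q,\xi_q^2,\xi_q^{-3}\}\cup\{\xi_q^{\pm j}:4\le j\le(s+3)/2\}$.

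In each case $E$ and $F$ have product 1, and $|F|-|E|=s$. Hence $A=(U_p\setminus E)\cup F$ and $B=(U_q\setminus F)\cup E$ satisfy $(*)$. ∎

The choice $p=5$, $q=7$ gives (1.2). The choice $p=3$, $q=7$ shows that $\Gamma_\div^\tau=\{w^1\}$ is not a fusion-generator for $A_{15,5}$. So both halves of [4, Thm. 3] needed correcting.

Two further statements of [4] are affected. Thm. 2(1) there fails, since $\{w^1\}$ generates for $A_{28,6}$ but not for its rank-level dual $A_{5,29}$. Conjecture 1 there, that $\Gamma_\div$ is a fusion-generator of least size for fixed $r$ and all large $k$, fails at $r=5$. Indeed $\Gamma_\div=\{w^1\}$ does not generate whenever $\kappa$ is a multiple of 35 coprime to 6.

## 5. Extensions

The sign obstruction can also be excluded by a congruence.

**Theorem 3** (prime powers): *If $\kappa$ is a power of a prime $p$, then every divisor set is a fusion-generator. In particular, [4, Thm. 3] holds as stated for these $\kappa$.*

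*Proof* For $p=2$ use Cor. 1(2). Let $p$ be odd, and suppose $\mu\ne\nu$ are not separated. By Thm. 1, $n$ is even, and $X_\mu$ and $-X_\nu$ lie in one coset $\alpha U_\kappa$.

Let $d=\gcd(n,\kappa)$, which is the exact power of $p$ dividing $n$. Since $2d\mid n$ and $d\mid k$, we have $d\in\mathcal D$. Let $\lambda=aw^1+w^{d-a}$ be the chosen hook of size $d$. As $d$ is odd,
$$s_\lambda(\alpha^{-1}X_\mu)+s_\lambda(-\alpha^{-1}X_\nu)=\alpha^{-d}\big(\chi_\lambda(\mu)-\chi_\lambda(\nu)\big)=0.$$
Apply the homomorphism $\mathbb Z[\xi_\kappa]\to\mathbb Z/p\mathbb Z$ sending $\xi_\kappa$ to 1. It shows that $p$ divides $2s_\lambda(1,\dots,1)$. But the hook-content formula [8, §I.3] gives
$$s_\lambda(1,\dots,1)=\frac nd\,\prod_{i=1}^{a}\frac{n+i}{i}\prod_{i=1}^{d-a-1}\frac{n-i}{i}.$$
Each numerator contains the same power of $p$ as its denominator, since $0<i<d$ and $d\mid n$. This is a contradiction. ∎

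It is not enough for $\kappa$ to be even. For any $c\ge1$, replace each set in (1.2b) by the set of all $c$-th roots of its elements. This gives two weights of $A_{6c-1,\,29c}$. On both, $p_j$ vanishes unless $c\mid j$, and $p_c$ takes the same value. The only multiple of $c$ among the sizes in $\Gamma_\div$ is $c$ itself. So no choice of hooks of these sizes separates the two weights.

Two points remain open. We have not classified the odd $r$ and levels $k$ for which a divisor set with more than one element generates. Nor have we decided whether the numerical bound $\mathcal R_{r,k}\le|\mathcal D|$ holds in the exceptional cases through some other choice of weights. There we have proved only $\mathcal R_{r,k}\le|\mathcal D|+1$.
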